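\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\Ts{{\mathcal T}}\def\Fs{{\mathcal F}}
\def\CP{{\mathbb C}{\rm P}}\def\HP{{\mathbb H}{\rm P}}
\def\Sq{{\rm Sq}}\def\Vol{{\rm Vol}}

\title{Minimal Entropy and Collapsing of Simply Connected Eight-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed simply connected smooth $8$--manifold has zero minimal entropy. Unless it is spin with non-zero $\hat A$--genus, we show that it also admits a $\Ts$--structure, and therefore collapses with sectional curvature bounded from below. The main tool holds in all dimensions: simultaneous surgeries of codimension at least three on a manifold with a free circle action produce a manifold with a $\Ts$--structure.
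\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed smooth manifold. Its \emph{minimal entropy} ${\rm h}(M)$ is the infimum of the topological entropy ${\rm h_{top}}(g)$ of the geodesic flow, taken over smooth metrics $g$ of volume one. We say that $M$ \emph{collapses with curvature bounded from below} if
\[ \Vol_K(M):=\inf\{\Vol(M,g): K_g\geq -1\}=0 .\]
G Paternain and J Petean \cite{PP1} proved that both invariants vanish when $M$ carries an $\Fs$--structure in the sense of J Cheeger and M Gromov \cite{CG}. The simplest $\Fs$--structures are the $\Ts$--structures, which consist of commuting local torus actions.

By work of C LeBrun \cite{LB}, some simply connected $4$--manifolds have $\Vol_K>0$. In dimension $n\geq5$ no obstruction is known for simply connected manifolds, and Petean \cite{Pe} showed that they all collapse with \emph{scalar} curvature bounded from below. Paternain and Petean constructed a $\Ts$--structure on every simply connected $5$--manifold, and raised the possibility that every closed simply connected manifold of dimension $n\geq 5$ has an $\Fs$--structure, and hence zero minimal entropy \cite{PP1}. In \cite{PP2} they asked two questions.
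\begin{enumerate}
\item Is $\Vol_K(M)=0$ for all closed simply connected $M$ of dimension $n\geq5$?
\item Is the vanishing of $\Vol_K$ preserved by surgery of codimension at least three?
\end{enumerate}
They showed there that every spin cobordism class contains a manifold with $\Vol_K=0$. In dimension eight they built an $\Fs$--structure on one of Joyce's manifolds with holonomy ${\rm Spin}(7)$. We know of no published result on either invariant that covers all simply connected manifolds of a dimension greater than five.

Our main result settles the problem for the minimal entropy in dimension eight.

\medskip
\noindent{\bf Theorem A.} {\it Every closed simply connected smooth $8$--manifold $M$ has ${\rm h}(M)=0$.}
\medskip

This includes all simply connected projective fourfolds, and all closed manifolds with holonomy ${\rm SU}(4)$, ${\rm Sp}(2)$ or ${\rm Spin}(7)$. It follows that an entropy minimising metric on $M$ must have zero entropy. No such metric exists when the homology of the loop space of $M$ grows exponentially over some field \cite{PP1}.

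For the first question we obtain the following.

\medskip
\noindent{\bf Theorem B.} {\it Let $M$ be a closed simply connected smooth $8$--manifold which is either not spin, or spin with $\hat A(M)=0$. Then $M$ admits a $\Ts$--structure. In particular $\Vol_K(M)=0$.}
\medskip

By \cite{GL,St} these are exactly the simply connected $8$--manifolds that carry positive scalar curvature. We do not decide whether $\Vol_K(M)=0$ when $M$ is spin and $\hat A(M)\neq0$.

Both theorems rest on a construction which answers the second question for free circle actions in every dimension.

\medskip
\noindent{\bf Theorem C.} {\it Let $N$ be a closed manifold with a free circle action. Let $M$ be obtained from $N$ by surgery on finitely many disjoint spheres of codimension at least three. Then $M$ admits a $\Ts$--structure, and so ${\rm h}(M)=\Vol_K(M)=0$.}
\medskip

The idea of replacing a circle action by a rotation in a normal plane goes back to the connected sum constructions of \cite{CG,PP1}, and \cite{PP1} also treats surgery on spheres in special position with respect to the orbits. In Theorem C the spheres are arbitrary, and an orbit may meet them many times. We arrange for the union of the orbits through the spheres to have normal crossings. The rotations about its different sheets then commute.

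To apply this, all the surgeries must be performed at the same time. We show that every simply connected $8$--manifold is obtained in this way from a manifold with a circle action, once some balls have been removed in the spin case with $\hat A\neq0$. We then show that these balls do not affect the vanishing of the minimal entropy.

Section 2 contains definitions and the results we quote. Surgery is studied in Section 3, and the entropy estimate in Section 4. Section 5 lists some model manifolds, which are assembled in Section 6. The three theorems are proved in Section 7.

\section{Preliminaries}

Manifolds and actions are smooth. A \emph{$\Ts$--structure} on a compact manifold is a finite open cover $\{U_i\}$ with a torus action on each $U_i$, non-trivial on every component, such that the intersections of the $U_i$ are invariant and the actions commute on them. All our tori are circles. We call the structure \emph{tame} if $U_i=\{f_i>0\}$ for continuous functions $f_i$ that are constant along the orbits of all the actions.

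We write $\Z_m\subset S^1$ for the subgroup of order $m$. A circle action on a compact connected $8$--manifold is \emph{good} if the fixed set of $\Z_2$ has dimension at most $4$, and the fixed set of every $\Z_m$ with $m\geq3$ has dimension at most $2$.

We will use the following results.

\smallskip
\noindent{\bf (PP)} A closed manifold with a $\Ts$--structure has $\Vol_K=0$ \cite[Theorem B]{PP1}.

\smallskip
\noindent{\bf (EM)} Let $V\subset N$ be a submanifold and $P\subset V$ a compact submanifold of positive codimension in $V$. Let $G_s$, $s\in[0,1]$, be a homotopy of plane fields along $V$ with $G_0=TV$. After an isotopy of $P$ in $V$, there is an isotopy in $N$ of a neighbourhood of $P$ in $V$ whose tangent planes are as close to $G_s$ as we wish \cite[Theorem 4.4.1]{EM}.

\smallskip
\noindent{\bf (K)} Suppose two closed $8$--manifolds have normal structures in a fibration $\mathcal B\to BO$ which are $4$--connected maps to $\mathcal B$, and that they are $\mathcal B$--bordant. Then they are \emph{stably diffeomorphic}: they become diffeomorphic after connected sums with copies of $S^4\times S^4$ \cite[Theorem C]{Kr}.

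\smallskip
\noindent{\bf (S)} The group $\widetilde\Omega_8^{\rm Spin}(K(\Z,3))$ is $\Z_2$, and is detected by the number $\langle a\,\Sq^2a,[N]\rangle$; see \cite{Sto} and \cite[Section 2.6.4]{JU}.

\smallskip
We also recall that $\Omega_8^{SO}$ is generated by $\CP^4$ and $\CP^2\times\CP^2$, and that the signature and the $\hat A$--genus give an isomorphism $\Omega_8^{\rm Spin}\cong\Z^2$ \cite{Mi}.

\section{Surgery and Circle Actions}

Let $N$ be a compact connected $n$--manifold, possibly with boundary, with a non-trivial circle action generated by a vector field $X$. Let $P$ be a finite union of disjoint framed spheres in the interior of $N$, each of codimension at least three. We write $c$ for the codimension of the component under discussion. Put
\[ L=P\times S^1,\qquad j\colon L\to N,\quad j(p,t)=t\cdot p .\]
We call $P$ \emph{generic} if $X$ is the last vector of its framing, so that $j$ is an immersion, and $j$ is self-transverse. The latter means that at each point the conormal spaces of the sheets of $j$ are independent.

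\subsection{General position}

\begin{Lemma}\label{generic}
Suppose that either the action is free, or $n=8$ and the action is good. Then $P$ is isotopic, as a framed submanifold, to a generic one.
\end{Lemma}

\begin{proof}
In the second case $\dim P\leq5$, so we can first move $P$ off all the fixed sets of dimension at most $2$, and work in their complement. Then $X\neq0$, and the only points with non-trivial stabiliser form a $4$--dimensional submanifold $Z$ with stabiliser $\Z_2$. In the first case put $Z=\emptyset$.

Use the first $c-1$ vectors of the framing to extend $P$ to a hypersurface $V$. The last vector and $X$ are homotopic through nowhere zero sections of $TN|_V$, because $\dim P<n-1$. By (EM) we may therefore assume that $V$ is transverse to $X$, and that $X$ is the last vector of the framing. This condition survives small perturbations.

Let $\sigma$ be the element of order two in $S^1$. At $p\in Z$ we have $T_pN=T_pZ\oplus\nu_p$, where $\nu_p$ is the $(-1)$--eigenspace of $\sigma$. By the multijet transversality theorem, a small perturbation of $P$ achieves the following.
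\begin{enumerate}
\item The projection of $P\setminus Z$ to the orbit space is self-transverse.
\item No two points of $P\cap Z$ lie on the same orbit. Indeed, the pairs of points of $Z$ on a common orbit have codimension $11>10$ in $N\times N$.
\item $P$ is transverse to $Z$, and at each $p\in P\cap Z$ the projection $T_pP\to T_pZ/\R X$ is onto. Indeed, on a component of dimension $k\geq4$ the $1$--jets violating the last condition have codimension $4+(k-2)>k$.
\end{enumerate}
By (1), $j$ is self-transverse outside $Z$. By (2), exactly two sheets pass through $p\in P\cap Z$. Their tangent spaces are $T=T_pP+\R X$ and $\sigma T$. The space $T+\sigma T$ contains the projections of $T$ to both eigenspaces of $\sigma$, so it equals $T_pN$ by (3). By equivariance $j$ is self-transverse everywhere.
\end{proof}

\subsection{A normal form}

Assume now that $P$ is generic. Let $B\subset\R^{c-1}$ be a small ball and $\iota\colon P\times B\to N$ a hypersurface as above. Set
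\[ E=L\times B,\qquad J\colon E\to N,\quad J(p,t,v)=t\cdot\iota(p,v).\]
The map $J$ is an equivariant local diffeomorphism, injective on $\{|t|\leq a\}$ for some $a>0$. If $e\neq e'$ and $J(e)=J(e')$, then $J$ identifies a neighbourhood of $e$ with one of $e'$. The coordinate fields $\partial/\partial v_\alpha$ near $e$ thus become vector fields near $e'$, which we call \emph{foreign}.

\begin{Lemma}\label{normal}
After an isotopy of the framed submanifold $P$, we can choose $J$ so that every foreign field commutes with the fields $\partial/\partial v_\beta$ and annihilates the functions $t$ and $v$.
\end{Lemma}

\begin{proof}
Let $E^{(k)}$ be the set of $k$--tuples of distinct points of $E$ with the same image. It is an $n$--manifold, its projections to $E$ are local diffeomorphisms, and $S^1\times\Sigma_k$ acts on it. Let $v^1,\dots,v^k$ be the $v$--coordinates of the entries, and let $L^{(k)}$ be their common zero set. This set is compact, since $J$ is locally injective. Self-transversality says that it is a regular zero set. In particular it is empty for large $k$.

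\emph{Step 1.} By downward induction on $k$ we construct equivariant retractions $\pi_k$ of a neighbourhood of $L^{(k)}$ onto $L^{(k)}$. The product chart $(\pi_k,v^1,\dots,v^k)$ then defines commuting fields $\partial^i_\alpha=\partial/\partial v^i_\alpha$. We require that, for $l>k$, the map $E^{(l)}\to E^{(k)}$ which forgets the last entries takes $\partial^i_\alpha$ to $\partial^i_\alpha$ near $L^{(l)}$, for all $i\leq k$.

Suppose this has been done for all $l>k$, and let $C\subset L^{(k)}$ be the image of $L^{(k+1)}$. Complete $x\in C$ to a tuple in $L^{(l)}$ which lists all the preimages in $L$ of its image. Transporting the fields of $E^{(l)}$ gives germs of fields $\partial^i_\alpha$, $i\leq k$, at $x$. By the induction hypothesis these germs fit together on a neighbourhood of the compact set $C$. They commute and are dual to the $dv^i_\alpha$, so they define an equivariant retraction $\pi$ near $C$.

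Choose an invariant metric on $E^{(k)}$ which near $C$ is a product in the chart $(\pi,v^1,\dots,v^k)$. Let $\pi_k$ be the nearest point projection onto $L^{(k)}$. It agrees with $\pi$ near $C$, which completes the induction.

Now use $(\pi_1,v)$ as coordinates on $E$; this changes neither $j$ nor $v$. If $B$ is small enough, $E^{(2)}$ lies in any given neighbourhood of $L^{(2)}$. So, by the case $(l,k)=(2,1)$, the foreign fields commute with the $\partial/\partial v_\beta$ and annihilate $v$. They are therefore determined by their restrictions to $L$. They are also invariant under the circle action.

\emph{Step 2.} It remains to modify the equivariant function $t\colon L\to S^1$. Let $L_k\subset L$ be the closed set of points whose image has at least $k$ preimages in $L$. Suppose that $k\geq2$ and that the foreign fields annihilate $t$ near $L_{k+1}$, as is the case for large $k$.

The flows of the foreign fields give an equivariant tubular neighbourhood of the submanifold $L_k\setminus L_{k+1}$, with a retraction $\varpi$. The function $t\circ\varpi$ is annihilated by the foreign fields. It equals $t$ near those points of $L_k$ which are close to $L_{k+1}$. Using an invariant cut-off function, replace $t$ by $t\circ\varpi$ in a thin neighbourhood of the remaining compact part of $L_k\setminus L_{k+1}$. The required property now holds near $L_k$. After the step $k=2$, and after shrinking $B$, it holds everywhere.

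These changes of $t$ can be made arbitrarily $C^0$--small. Interpolating between the old and the new function, we obtain zero sets which are sections of $L\to P$, lie in a band on which $J$ is injective, and are framed by $(dv,dt)$. This is an isotopy of framed submanifolds from $P$ to the new zero set, which we take as our new $P$.
\end{proof}

\subsection{The $\Ts$--structure}

\begin{Proposition}\label{surgery}
If $P$ is generic, the manifold $M$ obtained by surgery on $P$ has a tame $\Ts$--structure. Near $\partial N$ it consists of the given circle action alone.
\end{Proposition}

\begin{proof}
Take $J$ as in Lemma \ref{normal}. After shrinking $B$ and rescaling $v$, we may assume that $B=\{|v|<4\}$ and that the number of preimages of a point is bounded.

On $E^{(k)}$ let $\partial^i_\alpha$ be the lift of $\partial/\partial v_\alpha$ through the $i$th projection. These fields commute. The field $\partial^i_\alpha$ preserves the $t$--coordinates of all the entries, and the $v$--coordinates of all the entries but the $i$th. As $P$ is compact, its flow exists as long as $v^i$ stays in $B$. So these fields give a product decomposition $E^{(k)}\cong L^{(k)}\times B^k$.

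Since $c-1\geq2$, we can form the rotation fields
\[ R_i=v^i_1\,\partial^i_2-v^i_2\,\partial^i_1 .\]
They generate an action of $T^k$ on $E^{(k)}$ which commutes with the given circle action. Apply this to the tuple of all preimages of a point $y\in N$. We see that the rotation attached to any preimage of $y$ preserves the collection of pairs $(t(e),|v(e)|)$, $e\in J^{-1}(y)$.

Let $r_1(y)\leq r_2(y)\leq\cdots$ be the numbers $|v(e)|$, $e\in J^{-1}(y)$, truncated at $3$ and followed by infinitely many terms equal to $3$. Choose $0<2\eta<\min(a,1)$. Let $\tau(y)$ be the minimum of $2\eta$ and the numbers $(t(e)^2+|v(e)|^2)^{1/2}$, where $t\in(-\pi,\pi]$. These functions are continuous. The manifold $M$ is obtained by removing the tube $\{\tau<\eta\}$ and attaching a copy of $D^{n-c+1}\times S^{c-1}$ for each sphere. We cover $M$ as follows.
\begin{itemize}
\item On $U_0=\{r_1>1\}$ use the given circle action.
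\item For $k\geq1$ let $U_k=\{r_k<2,\ r_k<r_{k+1},\ \tau>\eta\}$. On this set the $k$ preimages with smallest $|v|$ vary continuously, up to order. Use the sum $R_1+\dots+R_k$ of their rotation fields.
\item Let $U_\infty$ be the union of $\{\eta\leq\tau<2\eta\}$ and the attached pieces. Use the rotation of $(v_1,v_2)$ in the coordinates of the tube. It extends over $D^{n-c+1}\times S^{c-1}$ by acting on the second factor.
\end{itemize}
These sets cover $M$: a point with $r_1\leq1$ and $\tau>\eta$ lies in $U_k$, where $k$ is the number of terms equal to $r_1$. Only finitely many of them are non-empty. Each action is periodic and non-trivial on every component, and any two commute where both are defined.

The rotations preserve $\tau$ and all the $r_k$. The given action preserves the $r_k$, and $\tau$ is constant on $U_0$. Thus all the intersections are invariant. The structure is tame, the functions $f_i$ being the positive parts of
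\[ r_1-1,\qquad \min(2-r_k,\,r_{k+1}-r_k,\,\tau-\eta),\qquad 2\eta-\tau, \]
extended by constants over the attached pieces.
\end{proof}

\section{$\Ts$--structures in the Complement of Balls}

When there are no balls, the following statement is a case of \cite[Theorem A]{PP1}. As in \cite{CG,PP1} we shrink the orbits. We allow the entropy to grow, but only like the logarithm of the collapsing parameter.

\begin{Proposition}\label{balls}
Let $M$ be a closed $n$--manifold, and $M_0$ the complement of the interiors of finitely many disjoint smooth closed balls. Suppose that $M_0$ has a tame $\Ts$--structure, and that each boundary sphere has a collar which meets only one of the sets $U_i$ and on which the action is a product. Then ${\rm h}(M)=0$.
\end{Proposition}

\begin{proof}
Throughout, $C$ denotes positive constants independent of the small parameter $\delta$, and $\Lambda=|\log\delta|$.

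\emph{Invariant data.} Choose $\kappa>0$ with $\max_if_i>2\kappa$ everywhere, and put $U_i'=\{f_i>\kappa\}$. Given $x\in M_0$, let $I=\{i:f_i(x)>0\}$. The torus $T^I$ acts on the open set
\[ \{f_i>0\text{ for } i\in I,\quad f_i<\kappa\text{ for }i\notin I\}.\]
A $T^I$--invariant tensor with compact support in this set is invariant under the $i$th action on $U_i'$, for every $i$. Summing such tensors, and replacing $U_i$ by $U_i'$, we obtain an invariant metric $g$. In the same way we obtain invariant smooth functions $\phi_i\colon M_0\to[0,1]$, supported in $U_i$, with $\max_i\phi_i=1$ everywhere.

Identify each ball, together with its collar, with $\{r\leq1\}\subset\R^n$, so that the collar is $\{1/2\leq r\leq1\}$. We may assume that $g=dr^2+r^2g_0$ there, where $g_0$ is an invariant metric on $S^{n-1}$.

\emph{The metrics.} Let $X_i$ generate the $i$th action, and let $\mu_i(p)=p(X_i)$ for covectors $p$. Define $g_\delta$ on $M_0$ by the dual norm
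\begin{equation}\label{metric}
|p|_g^2+\sum_iw_i\mu_i^2,\qquad w_i=\delta^{-2\phi_i}-1 .
\end{equation}
On a collar this is $|p|_g^2+(\delta^{-2}-1)\mu^2$, with a single action.

To fill in a ball, start with a metric $dr^2+r^2g_{s(r)}$ on $\R^n$. Here $g_s$ is a path from the round metric to $g_0$, and $s(r)$ is chosen so that the metric is Euclidean near the origin and equals $dr^2+r^2g_0$ for $r\geq1/2$. If $s$ varies slowly enough as a function of $\log r$, then $r^2g_{s(r)}$ has positive derivative in $r$.

Add $\beta^2\chi(r)\mu^2$ to the dual norm, where $\chi=0$ for $r\leq1/2$ and $\chi=1$ for $r\geq1$. For a small constant $\beta>0$, the metrics induced on the spheres still have positive derivative in $r$. So $r^2$ is strictly convex for the resulting metric $\hat g$. In particular there is a uniform bound for the time that a unit speed geodesic of $\hat g$ spends in $\{r\leq1\}$.

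Put $\epsilon=\beta(\delta^{-2}-1)^{-1/2}$, which is comparable to $\delta$. Rescale $\hat g$ by $\epsilon^2$, and rescale $r$ accordingly. For $r\geq\epsilon$ the dual norm is now that of the cone $dr^2+r^2g_0$ plus $(\delta^{-2}-1)\mu^2$. So this metric extends $g_\delta$ over the ball. We extend $g$ by the same rescaled model without the term $\beta^2\chi\mu^2$.

\emph{Volume.} Where $\phi_i=1$, the volume density of $g_\delta$ is at most $C\delta/|X_i|_g$ times that of $g$. The zeros of $X_i$ form submanifolds of codimension at least two, and $|X_i|_g$ is comparable to the distance from them. Hence $1/|X_i|_g$ is integrable. The same holds on the cones, and the regions $\{r\leq\epsilon\}$ have volume $O(\epsilon^n)$. Thus $\Vol(M,g_\delta)\leq C\delta$.

\emph{Entropy.} Let $\Phi_t$ be the geodesic flow of $g_\delta$ on its unit cotangent bundle, on which $|p|_g\leq1$. We measure derivatives in the Sasaki metric of $g$. We claim that for some $t_0>0$ independent of $\delta$,
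\begin{equation}\label{lip}
\|D\Phi_{t_0}\|\leq\delta^{-C}.
\end{equation}

Every point of $M_0$ has a compact neighbourhood on which a torus $T^I$ acts isometrically, preserving the $\phi_i$, and on which $\phi_i=0$ for $i\notin I$. The velocity of a geodesic of $g_\delta$ is a vector of $g$--length at most one plus a vector tangent to the orbits. So for small $t_0$, every geodesic segment of length $t_0$ lies either in one of finitely many such neighbourhoods or in one of the sets $\{r\leq1\}$.

In the first case the $\mu_i$, $i\in I$, are first integrals, and they Poisson commute with each other and with the $w_i$. For $m\in\R^I$ let $\Psi^m_t$ be the Hamiltonian flow of $\frac12|p|_g^2+V$, where $V=\frac12\sum m_i^2w_i$. Then
\begin{equation}\label{split}
\Phi_t(z)=\exp\Big(\sum_i\theta_iX_i\Big)\cdot\Psi^m_t(z),\qquad m_i=\mu_i(z),\quad \theta_i=m_i\int_0^tw_i(\Psi^m_sz)\,ds .
\end{equation}
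Along the orbit $m_i^2w_i\leq1$ and $|m_i|\leq C$. Since $|\nabla^2w_i|\leq C\Lambda^2(w_i+1)$, it follows that $|\nabla^2V|\leq C\Lambda^2$ along the orbit. A variation field $Y$ of the projection $x(t)$ of $\Psi^m_t(z)$ satisfies
\[ Y''+R(Y,x')x'+\nabla^2V(Y)=-\sum_im_i\dot m_i\nabla w_i ,\]
where $\dot m$ is the variation of $m$. The right hand side is at most $\delta^{-C}|\dot m|$. Gronwall's inequality, applied to $\Lambda|Y|+|Y'|$, bounds the variation by $e^{C\Lambda t_0}\delta^{-C}$ times its initial size. The variations of the $\theta_i$ obey a bound of the same kind, and the torus acts isometrically. This gives (\ref{lip}) for such segments.

In the second case, the convexity of $r^2$ divides the segment into at most three parts. One lies in $\{r\leq\epsilon\}$. After rescaling it is a segment of bounded length in a fixed compact region of $\hat g$, so the derivative along it is at most $\epsilon^{-C}$.

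The other parts lie in the cone $\{\epsilon\leq r\leq1\}$. There (\ref{split}) holds with $V$ constant, so $\Psi^m$ is the geodesic flow of the cone, whose curvature is $O(r^{-2})$. Along a geodesic of the cone with speed $u\leq1$ we have $r^2=r_*^2+u^2(t-t_*)^2$. Hence $\int u\,dt/r\leq C|\log\epsilon|$ on our segment. For a Jacobi field $Y$, the logarithmic derivative of $u|Y|/r+|Y'|$ is at most $Cu/r$. So $|Y'|$, and then by integration $|Y|$, are bounded by $\epsilon^{-C}$ times the initial data. This proves (\ref{lip}).

The entropy of a $C^1$ map of a compact $d$--manifold is at most $d\log^+\sup\|D\Phi\|$. Hence ${\rm h_{top}}(g_\delta)\leq C\Lambda$, and
\[ {\rm h}(M)\leq{\rm h_{top}}(g_\delta)\,\Vol(M,g_\delta)^{1/n}\leq C\,|\log\delta|\,\delta^{1/n}\longrightarrow0. \qedhere\]
\end{proof}

\section{Model Manifolds}

\subsection{Equivariant sums}

Let $\C_k$ be the representation of $S^1$ of weight $k$, and let $S(\cdot)$ and $D(\cdot)$ denote unit spheres and discs. Put
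\[ \rho=\R^2\oplus\C_1,\qquad \nu=\R\oplus\C_1\oplus\C_2 .\]
A \emph{standard piece} of an $8$--manifold with a circle action is an invariant copy of $S(\rho)\times D(\nu)$. Its \emph{core} is the $3$--sphere $S(\rho)\times0$. A fixed point is \emph{standard} if its isotropy representation is $\R^2\oplus\C_1^2\oplus\C_2$.

A standard piece contains standard fixed points, and any number of disjoint smaller standard pieces with parallel cores. We can form equivariant connected sums at standard fixed points. We can also form \emph{fibre sums}, by removing the interiors of two standard pieces and identifying their boundaries. The trivial summands in these representations allow us to respect any given orientations of the manifolds and of the cores. Both operations preserve goodness, and leave standard fixed points behind.

\subsection{Closed models}

For a closed oriented $8$--manifold $N$ and $a,a'\in H^3(N;\Z)$, define the mod $2$ numbers
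\[ b(a,a')=\langle a\,\Sq^2a',[N]\rangle,\qquad \ell(a)=\langle a\,w_2w_3,[N]\rangle .\]

\begin{Lemma}\label{models}
The manifolds $\CP^4$, $\CP^2\times\CP^2$, $\HP^2$ and $S^4\times S^4$ have good actions with a standard fixed point. There are also closed simply connected $8$--manifolds $A_0,\dots,A_3$, with good actions and zero Pontryagin numbers, such that $H_3(A_i)$ is free on the cores of disjoint standard pieces. For suitable classes dual to these cores, their invariants are as follows.
\[
\begin{array}{c|c|c|c}
 & H_2 & \text{classes} & \text{non-zero values of $b$ and $\ell$ on these classes}\\ \hline
A_0 & 0 & a & \text{none}\\
A_1 & 0 & a & b(a,a)\\
A_2 & \Z_2 & a & \ell(a)\\
A_3 & \Z & a,a' & b(a,a')
\end{array}
\]
Both $A_0=S^3\times S^5$ and $A_1$ are linear $S^3$--bundles over $S^5$, and $w_2(A_2)$ is non-zero on $H_2(A_2)$. In all these models, $H_2$ modulo torsion is generated by invariant $2$--spheres.
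\end{Lemma}

\begin{proof}
On $\CP^4$ use the weights $(0,0,1,-1,2)$. On $\CP^2\times\CP^2$ use $(0,0,1)$ and $(0,1,2)$. On $\HP^2$ use $[\lambda q_0:\lambda q_1:q_2]$. For $S^4\times S^4$ take $S(\R^3\oplus\C_2)\times S(\R\oplus\C_1^2)$. In each case $\Z_2$ fixes a set of dimension $4$, the larger subgroups fix only $2$--spheres and points, and one of the fixed $2$--spheres consists of standard points. The coordinate lines in the complex projective spaces are invariant.

Let $A_0=S(\rho)\times S(\R\oplus\nu)$. To define $A_1$, identify $S(\rho)$ with the unit quaternions, so that the circle acts by automorphisms. The Hopf map $S(\C_1\oplus\C_2)\to S(\R\oplus\C_1)$ is equivariant. Suspending and smoothing it gives an equivariant map $\eta\colon S(\nu)\to S(\rho)$ which generates $\pi_4(S^3)$. Glue two standard pieces by $(q,x)\mapsto(\eta(x)q,x)$. The $5$--cell of the resulting bundle $A_1$ is attached to the $3$--cell by $\eta$, so $b(a,a)=1$. In both $A_0$ and $A_1$ the action is good, because this is so on a standard piece.

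Let $Y_2=SU(3)/SO(3)$ be the Wu manifold, realised as the symmetric matrices in $SU(3)$, with $SO(2)\subset SO(3)$ acting by conjugation. The isotropy representation at the identity is $\nu$. The group $\Z_2$ fixes the $3$--manifold of block diagonal matrices, and $\Z_m$ fixes a circle for $m\geq3$. We have $H_2(Y_2)=\Z_2$, $H_3(Y_2)=0$ and $\langle w_2w_3,[Y_2]\rangle=1$. Put $A_2=S(\rho)\times Y_2$, with $a$ pulled back from $S(\rho)$.

Let $Y_3=S(\mathcal O(1)\oplus\R^2)$ be the non-trivial $S^3$--bundle over $\CP^1$, with the action of the maximal torus of $SU(2)$. The action on the base has weight two, and the fibres over the two poles are copies of $S(\rho)$. The group $\Z_2$ fixes $S^2\times S^1$, and $\Z_m$ fixes two circles for $m\geq3$. The bundle has invariant sections.

Put $A_3=S(\rho)\times Y_3$. One standard piece is the product of $S(\rho)$ with a neighbourhood of a fixed point over the north pole. The other is the product of a neighbourhood of a fixed point of $S(\rho)$ with a neighbourhood of the fibre over the south pole. Let $a$ and $a'$ be pulled back from generators of $H^3$ of the two factors. Then $\Sq^2a=0$ and $w_3=0$, while $\Sq^2a'=w_2a'\neq0$ by Wu's formula on $Y_3$. This gives the last row of the table.

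Finally, $H^4(A_i;\mathbb Q)=0$ for each $i$. So $p_1^2$ and the signature vanish, and hence so does $p_2$.
\end{proof}

\subsection{A model with $\hat A=1$}

\begin{Lemma}\label{EK}
There is a closed $3$--connected $8$--manifold $Q$ with $\hat A(Q)=1$ such that the complement $Q^\circ$ of an open ball has a good action. This action lifts to the spin structure.
\end{Lemma}

\begin{proof}
Over the two hemispheres of $S(\R\oplus\C_1^2)$ take the product bundles with fibres $\C_7\oplus\C_{-1}$ and $\C_4\oplus\C_{-2}$. The action on the equator is free. There the two bundles descend to oriented bundles of rank four over $S^2$ with $w_2=0$, and these are trivial. So they can be glued to an equivariant bundle over $S^4$. By localisation at the poles, its Euler number is $-7+8=1$ and its Pontryagin number is $50-20=30$, for a suitable orientation.

Let $Q^\circ$ be its disc bundle. The boundary is a Milnor sphere with Eells--Kuiper invariant $(30^2-4)/896\equiv0\pmod 1$, so it is diffeomorphic to $S^7$ \cite{EK}. Capping it off gives $Q$, with signature $1$ and $\hat A(Q)=(30^2-4)/896=1$.

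The action is free outside the fibres over the poles. In those fibres $\Z_2$ fixes a set of dimension at most $4$, and larger subgroups fix at most a complex line. So the action is good. It lifts to the spin structure because the sum of the weights at a fixed point is even.
\end{proof}

\section{Reduction to a Circle Action}

We say that an $8$--manifold $N$ \emph{yields} $M$ if $M$ is obtained from $N$ by surgery on finitely many disjoint spheres of dimension at most $5$.

A linear $S^k$--bundle over $S^{8-k}$ with $k\leq5$ yields $S^8$, by surgery on a fibre, because the clutching map extends over $D^{k+1}\times S^{7-k}$. It follows that if $N$ yields $M$, then so does the connected sum of $N$ with any of
\begin{equation}\label{junk}
S^2\times S^6,\qquad S^3\times S^5,\qquad A_1,\qquad S^4\times S^4,\qquad \HP^2\#\overline{\HP}{}^2 .
\end{equation}

\subsection{Reduced manifolds}

For a closed simply connected $8$--manifold $N$, let $G=B{\rm Spin}$ if $N$ is spin and $G=BSO$ otherwise. We call $N$ \emph{reduced} if
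\begin{enumerate}
\item the normal map $N\to G$ is bijective on $\pi_2$ and surjective on $\pi_4$;
\item $H_3(N)$ is free, say of rank $s$, and $\pi_3(N)\to H_3(N)$ is an isomorphism.
\end{enumerate}
A \emph{marking} is a choice of $a_1,\dots,a_s\in H^3(N;\Z)$ dual to a basis of $H_3(N)$. It determines a $4$--connected map $N\to G\times K$, where $K=K(\Z^s,3)$.

\begin{Lemma}\label{reduced}
Every closed simply connected $8$--manifold $M$ is yielded by a reduced manifold $N$, which has the same Pontryagin numbers and is spin exactly when $M$ is. In the spin case we may assume that $b(a,a)\neq0$ for some $a\in H^3(N;\Z)$.
\end{Lemma}

\begin{proof}
Choose disjoint embedded $2$--spheres generating the kernel of $w_2\colon\pi_2(M)\to\Z_2$, and $3$--spheres generating $\pi_3(M)$. Their normal bundles are trivial. Let $N_0$ be the result of surgery on all of them, and $W$ the trace. Then $N_0$ yields $M$, by surgery on the belt spheres, which have dimensions $5$ and $4$. The pair $(W,N_0)$ is $4$--connected.

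The group $\pi_2(W)$ is $0$ if $M$ is spin. Otherwise it is $\Z_2$, detected by $w_2$. As $\pi_3(M)\to H_3(M)$ is onto, $H_3(W)$ injects into $H_3(W,M)$, and so is free. By Whitehead's exact sequence, $\pi_3(W)\to H_3(W)$ is onto, and its kernel is generated by the composite of the Hopf map with a generator of $\pi_2(W)$. This composite comes from $\pi_3(M)$, so it is zero in $W$.

Now take $N=N_0\#\HP^2\#\overline{\HP}{}^2$, and in the spin case add a copy of $A_1$. The sphere $\HP^1$ maps to a generator of $\pi_4(G)$, so $N$ is reduced.
\end{proof}

\begin{Lemma}\label{classify}
Two marked reduced manifolds with the same $G$ and $s$ are stably diffeomorphic if they have the same Pontryagin numbers and the same numbers $b(a_i,a_j)$ and $\ell(a_i)$.
\end{Lemma}

\begin{proof}
By (K) it is enough to show that $b$ and $\ell$ detect the reduced bordism group of $K$ in dimension $8$. The groups $H_i(K(\Z,3);\Z)$ for $i=3,\dots,8$ are $\Z,0,\Z_2,0,\Z_3,\Z_2$. Thus $H_4(K)=0$ and $H_8(K)$ has order $2^{s^2}$.

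In the oriented case, the only reduced terms of total degree $8$ in the Atiyah--Hirzebruch spectral sequence are $H_8(K;\Z)$ and $H_3(K;\Omega_5^{SO})=\Z_2^s$. So $\widetilde\Omega_8^{SO}(K)$ has order at most $2^{s^2+s}$. Disjoint unions of $A_1$, $A_2$ and $A_3$ realise all the $2^{s^2+s}$ possible values of $b$ and $\ell$. Hence these numbers detect the group.

In the spin case, split $K$ stably into smash products of copies of $K_1=K(\Z,3)$. The single factors are covered by (S), and smash products of three or more factors are $8$--connected. For $K_1\wedge K_1$, the terms of total degree $8$ are $H_8(\,\cdot\,;\Z)=\Z_2^2$ and $H_6(\,\cdot\,;\Omega_2^{\rm Spin})=\Z_2$. The second is killed by the differential $d_2$, which is dual to $\Sq^2$. The first is detected by $b(a,a')$ and $b(a',a)$.
\end{proof}

\subsection{The spin case}

\begin{Proposition}\label{spin}
Let $M$ be a closed simply connected spin $8$--manifold and $k=|\hat A(M)|$. Then the complement of $k$ disjoint open balls in $M$ is yielded by a manifold with a good action.
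\end{Proposition}

\begin{proof}
Take $N$ from Lemma \ref{reduced}. Here $\ell=0$, and $b$ is symmetric because $\Sq^2(aa')=0$ on a spin $8$--manifold. A symmetric bilinear form over $\Z_2$ which is not alternating has an orthogonal basis \cite{Al}. As $GL_s(\Z)\to GL_s(\Z_2)$ is onto, we can mark $N$ so that $b$ is diagonal.

By Lemma \ref{classify}, $N$ is then stably diffeomorphic to a connected sum of $s$ copies of $A_0$ or $A_1$, some copies of $\pm\HP^2$ (at least one), and $k$ copies of $\pm Q$. By (\ref{junk}), $M$ is therefore yielded by $N_1\#k(\pm Q)$, where $N_1$ is a connected sum of copies of $A_0$, $A_1$, $\pm\HP^2$ and $S^4\times S^4$. Give $N_1$ the good action obtained by equivariant connected sums. It lifts to the spin structure, since the weights at a standard fixed point have even sum.

Join $N_1$ to $k$ copies of $\pm Q^\circ$, one at a time, by removing invariant tubes $S^1\times D^7$ around free orbits and identifying their boundaries equivariantly. The resulting action is good. All the manifolds are simply connected, so each such operation gives the connected sum of the two manifolds with an $S^6$--bundle over $S^2$. Both actions lift to the spin structures, so these agree on the tubes and the result is spin. Hence the bundle is trivial.

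We obtain a good action on the complement of $k$ balls in $N_1\#k(\pm Q)\#k(S^2\times S^6)$. This closed manifold yields $M$ by (\ref{junk}), and the surgery spheres can be moved off the balls.
\end{proof}

\subsection{The non-spin case}

Here the form $b$ need not be symmetric, and we use fibre sums in place of connected sums.

\begin{Proposition}\label{nonspin}
Every closed simply connected non-spin $8$--manifold $M$ is yielded by a closed manifold with a good action.
\end{Proposition}

\begin{proof}
Take $N$ from Lemma \ref{reduced}, marked so that $\ell(a_i)=0$ for $i\geq2$.

\emph{Fibre sums.} Form an equivariant connected sum of $s$ copies of $A_0$, one copy of $\HP^2\#\overline{\HP}{}^2\#\CP^4\#\overline{\CP}{}^4$, and copies of $\pm\CP^4$ and $\pm\CP^2\times\CP^2$ chosen to give the Pontryagin numbers of $N$. Let $e_i$ be the core in the $i$th copy of $A_0$. Using disjoint parallel copies of these cores, form fibre sums with
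\begin{itemize}
\item a copy of $A_1$ along $e_i$, whenever $b(a_i,a_i)=1$;
\item a copy of $A_2$ along $e_1$, if $\ell(a_1)=1$;
\item a copy of $A_3$, with the cores dual to $a$ and $a'$ attached along $e_i$ and $e_j$, whenever $i\neq j$ and $b(a_i,a_j)=1$.
\end{itemize}
The result $N_1$ has a good action.

Let $W$ be the equivariant cobordism from the disjoint union of all these models to $N_1$, made by attaching copies of $D^8\times[0,1]$ and $S^3\times D^5\times[0,1]$. The pair $(W,N_1)$ is $4$--connected. Up to homotopy, $W$ is the union of the models glued along points and $3$--spheres. Thus $\pi_1(W)$ is free, of rank $m$ equal to the number of copies of $A_3$. The group $H_3(W)$ is free on $e_1,\dots,e_s$, and $H_2(W)$ is the direct sum of the second homology groups of the models. The torsion of $H_2(W)$ is at most a single $\Z_2$, on which $w_2$ is non-zero. So the kernel of $w_2\colon H_2(W)\to\Z_2$ is free, and it has index two.

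The classes of Lemma \ref{models} fit together to classes $a_1,\dots,a_s\in H^3(W;\Z)$ dual to the $e_i$. By bordism invariance, their numbers $b$ and $\ell$ on $N_1$ are those of $N$.

Sweeping cycles by the circle action defines a homomorphism $H_2(W)\to H_3(W)$. It vanishes on invariant spheres. It also vanishes on torsion, as $H_3(W)$ is free. By Lemma \ref{models} it is therefore zero.

\emph{Round surgeries.} In $N_1$ choose circles $\gamma_1,\dots,\gamma_m$ representing a basis of $\pi_1$, and $2$--spheres $S_1,\dots,S_q$ representing a basis of the kernel of $w_2$ on $H_2$. By general position they lie in the free part of the action, and project to disjoint embedded spheres in its $7$--dimensional quotient. These have trivial normal bundles. So each of our spheres, of dimension $d=1$ or $2$, has an invariant neighbourhood $S^d\times D^{7-d}\times S^1$, and these neighbourhoods are disjoint. Replace each of them by $D^{d+1}\times S^{6-d}\times S^1$. The result $N_2$ has a good action with a standard fixed point.

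The trace of one such \emph{round surgery} is $D^{d+1}\times D^{7-d}\times S^1$, the union of a $(d+1)$--handle and a $(d+2)$--handle. In particular, the round surgery on $\gamma_i$ is an ordinary surgery on $\gamma_i$ followed by surgery on a $2$--sphere $\delta_i$.

Let $N'$ be obtained from $N_1$ by the round surgeries on the $S_j$ and only the ordinary surgeries on the $\gamma_i$. We claim that $N'$ is reduced. Let $W'$ be the union of $W$ and the traces of these operations, so that $(W',N')$ is $4$--connected.

The $2$--handles kill $\pi_1$ without changing $H_2$ or $H_3$. The $3$--handles kill a basis of the kernel of $w_2$. They leave $H_2(W')=\Z_2$ and create no new classes in $H_3$. The $4$--handles kill the classes swept out by the $S_j$, which are zero. Hence $H_3(W')=H_3(W)$, and the $a_i$ extend over $W'$.

The group $\pi_2(W')$ is generated by a line in $\CP^4$, and $\pi_3(\CP^4)=0$. By Whitehead's sequence, $\pi_3(W')\cong H_3(W')$. The sphere $\HP^1$ shows that $\pi_4(W')\to\pi_4(BSO)$ is onto. This proves the claim. The $a_i$ give a marking of $N'$ with the same invariants as $N$, so $N'$ and $N$ are stably diffeomorphic by Lemma \ref{classify}.

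Finally, each $\delta_i\subset N'$ has trivial normal bundle. Since $w_2$ is injective on $\pi_2(N')$, it is null-homotopic. The $\delta_i$ therefore form a trivial link, and their framings are unique up to homotopy because $\pi_2(SO(6))=0$. Thus $N_2\cong N'\#m(S^3\times S^5)$. For suitable $k$ and $k'$ we conclude that
\[ N_2\#k'(S^4\times S^4)\cong N\#m(S^3\times S^5)\#k(S^4\times S^4).\]
The left hand side has a good action, and the right hand side yields $M$ by (\ref{junk}).
\end{proof}

\section{Proof of the Main Results}

\subsection{Proof of Theorem C}

By Lemma \ref{generic} we may assume that the surgery spheres are generic, since an isotopy of framed spheres does not change the result of the surgery. Proposition \ref{surgery} gives a tame $\Ts$--structure on $M$. Then ${\rm h}(M)=0$ by Proposition \ref{balls}, and $\Vol_K(M)=0$ by (PP). \qed

\subsection{Proof of Theorem B}

By Proposition \ref{spin} with $k=0$, or by Proposition \ref{nonspin}, $M$ is yielded by a closed manifold with a good action. Lemma \ref{generic} and Proposition \ref{surgery} give a tame $\Ts$--structure on $M$, and (PP) gives $\Vol_K(M)=0$. \qed

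\subsection{Proof of Theorem A}

By Propositions \ref{spin} and \ref{nonspin}, the complement $M_0$ of finitely many balls in $M$ is yielded by a manifold with a good action. By Lemma \ref{generic} and Proposition \ref{surgery}, $M_0$ has a tame $\Ts$--structure which near the boundary is a single circle action. On an invariant collar this action is a product. Proposition \ref{balls} now gives ${\rm h}(M)=0$. \qed

\begin{rem}
The balls cannot be avoided in Proposition \ref{spin}. A closed manifold which yields a spin manifold $M$ is spin cobordant to $M$, and if it has a non-trivial circle action then its $\hat A$--genus vanishes \cite{AH}. The metrics of Proposition \ref{balls} have no uniform lower curvature bound in the balls. This is why Theorem B excludes the case $\hat A(M)\neq0$.
\end{rem}

\end{document}
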